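\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Pc}{\mathcal P}
\newcommand{\1}{\mathbf 1}

\title{Short Proofs for Robust Hedging and Skorokhod Embedding with Local Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the duality theorem of Claisse, Guo and Henry-Labord\`ere for convex options on local time, and of their two-marginal extension of Vallois' embedding. First, one consequence of Tanaka's formula yields the optimal superhedge, the optimal subhedge and the two extremal models. The embeddings of Vallois are constructed along the way. Then the same formula shows that the tail of the law at the second stopping time solves a linear first-order equation. The two-marginal theorem follows by uniqueness. No excursion theory, stochastic control or Markov property is used.
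\end{abstract}

\section{Introduction}

Given a centered law $\mu$, the Skorokhod embedding problem (SEP) asks for a stopping time $\tau$ of a Brownian motion $B$ such that $B_\tau\sim\mu$ and $(B_{t\wedge\tau})_{t\ge0}$ is uniformly integrable; see the survey of Ob\l\'oj~\cite{O}. Vallois~\cite{V83,V92} found two solutions which stop $B$ when it leaves an interval depending on its local time at zero. The interval widens in the first solution and narrows in the second. They respectively maximize and minimize the mean of every convex function of the local time.

Since Hobson~\cite{H}, such extremal properties have been read as bounds on the price of an exotic option when only call prices are known. For options on local time, Cox, Hobson and Ob\l\'oj~\cite{CHO} obtained the optimal superhedge from a pathwise inequality. Claisse, Guo and Henry-Labord\`ere~\cite{CGH} recovered it through stochastic control and added the optimal subhedge. Their duality theorem \cite[Theorems 3.1 and 3.2]{CGH} is our main subject. They also extended Vallois' construction to two marginals \cite[Theorem 4.1]{CGH}. Beiglb\"ock, Cox and Huesmann~\cite{BCH} have since developed a general theory of multi-marginal embeddings, but we know of no second proof of this explicit construction.

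We first prove the duality theorem, including the existence of the embeddings, which is quoted in~\cite{CGH}. The shortest earlier argument known to us is \cite[Section 2]{CHO}. It treats the upper bound, and combines a pathwise inequality, a double localization for the trading gains, and excursion theory for the stopped law. Here Lemma~\ref{lem} does all three jobs. A domination argument shows that the gains are true martingales in every model. An exact decomposition of the payoff gives both bounds, without tangent lines or inverse barriers. Finally, one change of variable produces both embeddings, whether or not $\mu$ has atoms.

Several ingredients are borrowed. Formula~\eqref{bal} is the classical balayage formula \cite[Section VI.4]{RY}. Its use for computing stopped laws goes back to Az\'ema and Yor~\cite{AY} and Vallois~\cite{V83}; see also Ob\l\'oj and Yor~\cite{OY}. The integral in~\eqref{exact} appears, for widening barriers, in the proof of \cite[Lemma 2.5]{CHO}. Similar expressions serve as Lagrange multipliers for narrowing barriers in Cox and Hobson \cite[Section 4]{CH}. Our parametrization of $\mu$ is a variant of the quantile construction in~\cite{CHO}.

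We then prove the two-marginal theorem by a different route from~\cite{CGH}. The original proof computes the stopped density with the strong Markov property and evaluates alternating sums over the crossings of the barriers. We never compute this density. We show instead that the stopped law and the target law solve the same linear equation. This gives a necessary and sufficient condition on the second barrier, with no restriction on the crossings. The full-marginal results of \cite[Section 5]{CGH} are not discussed.

Section~\ref{s2} sets up the problem and proves the basic lemma. Section~\ref{s3} establishes the duality theorem, and Section~\ref{s4} the two-marginal embedding.

\section{Formulation of the Problem}\label{s2}

\subsection{Models and Hedging Portfolios}

We use the setting of~\cite{CGH}, with initial price $0$. Let $X$ be the canonical process on the space of continuous paths on $[0,T]$ starting at $0$. Let $\Pc$ be the set of laws under which $X$ is a martingale, and $\Pc^\mu$ the subset for which $X_T\sim\mu$. We write $L$ for the local time at zero of $X$, or of $B$ when we work with Brownian motion. As in~\cite{CGH}, local time and stochastic integrals are taken in versions common to all $\P\in\Pc$. Each computation below involves a single $\P$.

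A semi-static strategy consists of a payoff $H\in L^1(\mu)$ and a predictable process $\Delta$ with $\int_0^T\Delta_t^2\,d\langle X\rangle_t<\infty$ a.s.\ under every $\P\in\Pc$. The superhedging cost $U^\mu(\xi)$ is the infimum of the numbers $y$ for which some strategy satisfies
\[
y+\int_0^T\Delta_t\,dX_t+H(X_T)-\mu(H)\ge\xi,\qquad \P\text{-a.s. for all }\P\in\Pc,
\]
with $\int\Delta\,dX$ a supermartingale under every $\P\in\Pc^\mu$. The subhedging cost $D^\mu(\xi)$ is the corresponding supremum, with the inequality reversed and submartingale gains. Taking expectations gives
\begin{equation}\label{weak}
D^\mu(\xi)\le I^\mu(\xi):=\inf_{\P\in\Pc^\mu}\E^\P[\xi]\le P^\mu(\xi):=\sup_{\P\in\Pc^\mu}\E^\P[\xi]\le U^\mu(\xi).
\end{equation}

\subsection{Martingales Built on the Local Time}

Recall Tanaka's formulas \cite[Section VI.1]{RY} for a continuous martingale:
\[
dX^+=\1_{\{X>0\}}\,dX+\tfrac12\,dL,\qquad dX^-=-\1_{\{X\le0\}}\,dX+\tfrac12\,dL,
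\]
where $dL$ is carried by $\{X=0\}$. For Brownian motion, a.s., $L_t>0$ for all $t>0$ and $L_\infty=\infty$.

\begin{lemma}\label{lem}
{\rm(i)} Let $\P\in\Pc$ and let $A_\pm:\R_+\to\R$ be bounded and Borel. Then
\begin{multline}\label{bal}
A_+(L_t)X_t^+-A_-(L_t)X_t^--\frac12\int_0^{L_t}(A_+-A_-)(l)\,dl\\
=\int_0^t\big(A_+(L_s)\1_{\{X_s>0\}}+A_-(L_s)\1_{\{X_s\le0\}}\big)\,dX_s,
\end{multline}
and this process is a martingale on $[0,T]$.

{\rm(ii)} Let $\sigma\le\infty$ be a stopping time of $B$. Let $f$ be bounded, Borel and compactly supported, and suppose that $f(L_t)B_t$ is bounded by a constant for $t\le\sigma$. Then
\begin{equation}\label{stop}
\E\big[f(L_\sigma)B_\sigma^\pm\big]=\frac12\int_0^\infty f(l)\,\P(L_\sigma>l)\,dl,
\end{equation}
where $f(L_\sigma)B^\pm_\sigma:=0$ on $\{\sigma=\infty\}$.
\end{lemma}

\begin{proof}
(i) If $A_\pm$ are $C^1$, then \eqref{bal} is the product rule, because $X^\pm\,dL=0$. The monotone class theorem gives the general case. The left side of~\eqref{bal} is bounded in modulus by $C(|X_t|+L_T)$. We have $|X_\sigma|\le\E[|X_T|\mid\mathcal F_\sigma]$ for all stopping times $\sigma\le T$, and localizing $|X|-L$ then gives $\E[L_T]\le\E|X_T|$. So the local martingale~\eqref{bal} is of class (D), hence a martingale.

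(ii) By (i), $f(L_t)B_t^\pm-\frac12\int_0^{L_t}f$ is a martingale. Stop it at $\sigma\wedge t$, let $t\to\infty$ by bounded convergence, and use Fubini's theorem.
\end{proof}

\section{Solution of the Hedging Problems}\label{s3}

We treat the upper and lower bounds together, under the hypotheses of~\cite{CGH}.

\begin{assumption}\label{aF}
The function $F:\R_+\to\R$ is convex and Lipschitz. The law $\mu$ is centered and $\mu(\{0\})=0$.
\end{assumption}

A \emph{pair of barriers} consists of a number $\ell\in\,]0,\infty]$ and functions $\phi_-<0<\phi_+$ on $]0,\ell[$ with the following properties.

\begin{assumption}\label{aphi}
The functions $|\phi_\pm|$ are both nondecreasing (a \emph{widening} pair) or both nonincreasing (a \emph{narrowing} pair). Moreover,
\[
\gamma(l):=\frac12\int_0^l\Big(\frac1{\phi_+(k)}-\frac1{\phi_-(k)}\Big)dk
\]
is finite for $l<\ell$, and $\gamma(\ell-)=\infty$.
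\end{assumption}

A widening pair necessarily has $\ell=\infty$. We set $\phi_\pm=0$ on $[\ell,\infty[$.

\subsection{Quasi-Sure Inequalities}

Let $F'$ be the right derivative of $F$, and fix any $c\in\R$. Define
\[
w(l):=e^{\gamma(l)}\int_{]l,\ell[}e^{-\gamma}\,dF'\quad(l<\ell),\qquad
A_\pm(l):=c\pm\big(F'(0)+w(0)\big)+\int_0^{l\wedge\ell}\frac{w(k)}{\phi_\pm(k)}\,dk,
\]
with $w:=0$ on $[\ell,\infty[$. Put
\[
a(x):=F(0)+A_+(0)x^+-A_-(0)x^-,\qquad r(x,k):=\frac{x^+}{\phi_+(k)}+\frac{x^-}{|\phi_-(k)|}.
\]
The strategy associated with the pair is
\begin{align}
\Delta_t&:=-A_+(L_t)\1_{\{X_t>0\}}-A_-(L_t)\1_{\{X_t\le0\}},\label{Delta}\\
H(x)&:=\begin{cases}
a(x)+\int_0^\ell w(k)\,\big(r(x,k)-1\big)^+dk&\text{for a widening pair},\\[2pt]
a(x)-\int_0^\ell w(k)\,\big(r(x,k)-1\big)^-dk&\text{for a narrowing pair}.
\end{cases}\label{H}
\end{align}

\begin{proposition}\label{hedge}
Under Assumptions~\ref{aF} and~\ref{aphi}, $\Delta$ is bounded and $H$ has linear growth. Under every $\P\in\Pc$, the process $\int\Delta\,dX$ is a martingale, and
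\[
\int_0^T\Delta_t\,dX_t+H(X_T)-F(L_T)
\]
is a.s.\ nonnegative for a widening pair and nonpositive for a narrowing pair. It vanishes a.s.\ on the event
\begin{equation}\label{event}
\big\{0<L_T<\ell,\ X_T\in\{\phi_-(L_T),\phi_+(L_T)\}\big\}.
\end{equation}
\end{proposition}

\begin{proof}
Let $F_\ell\le F$ equal $F$ on $[0,\ell[$ and continue along its left tangent at $\ell$. Thus $F_\ell=F$ if $\ell=\infty$. On $[0,\ell[$ we have $dw=\gamma'w\,dl-dF'$ and $0\le w\le F'(\ell-)-F'$. Hence
\begin{equation}\label{ode}
\tfrac12(A_+-A_-)=F_\ell'+w\quad\text{on }\R_+,\qquad\int_0^\ell\gamma'w\,dl\le F'(\ell-)-F'(0)<\infty.
\end{equation}
Since $1/|\phi_\pm|\le2\gamma'$, the functions $A_\pm$ are bounded and $\int_0^\ell w(k)r(x,k)\,dk\le C|x|$. For a narrowing pair, $\gamma'$ is nondecreasing, so also $\int_0^\ell w<\infty$. Thus $H$ has linear growth, and the gains are a martingale by Lemma~\ref{lem}(i).

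Substituting~\eqref{ode} and the definition of $A_\pm$ into~\eqref{bal} gives
\begin{equation}\label{exact}
F_\ell(L_T)=\int_0^T\Delta_t\,dX_t+a(X_T)+\int_0^{L_T\wedge\ell}w(k)\big(r(X_T,k)-1\big)\,dk.
\end{equation}
As $w\ge0$, the last integral lies between $-\int_0^\ell w\,(r-1)^-$ and $\int_0^\ell w\,(r-1)^+$. This proves both inequalities.

On the event~\eqref{event}, $F_\ell(L_T)=F(L_T)$ and $r(X_T,k)=1$ at $k=L_T$. The map $k\mapsto r(X_T,k)$ is nonincreasing for a widening pair and nondecreasing for a narrowing pair. So the integral equals its upper bound in the first case and its lower bound in the second.
\end{proof}

\begin{remark}
These are the strategies of~\cite{CGH}. Indeed, differentiating~\eqref{H} gives $H'=A_\pm\circ\psi_\pm$ a.e.\ on $\R_\pm$, where $\psi_\pm$ are the generalized inverses of $\phi_\pm$. Also $H(0)=F(0)$ in the widening case, and $H(0)=F(0)-\int_0^\ell w$ in the narrowing case. The constant $c$ adds $cx$ to $H$ and $-c$ to $\Delta$, so it affects neither cost nor payoff. In~\cite{CGH} it is fixed by $c=0$ for the superhedge and by $A_+(\infty)=F'(\infty)$ for the subhedge. The first term of~\eqref{Delta} is misprinted there with the opposite sign, as the case $F(l)=l$ shows.
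\end{remark}

\subsection{Optimality and Duality}

To a pair of barriers we attach the stopping time
\[
\tau:=\inf\big\{t>0:\ B_t\notin\,]\phi_-(L_t),\phi_+(L_t)[\,\big\}.
\]
We say that the pair \emph{embeds} $\mu$ if $\tau$ solves the SEP for $\mu$. The next result is due to Vallois~\cite{V83,V92}. We deduce it from Lemma~\ref{lem}.

\begin{proposition}\label{vallois}
{\rm(i)} For any pair of barriers, $\P(L_\tau>l)=e^{-\gamma(l)}$ for $0\le l<\ell$, and
\begin{equation}\label{law}
\P\big(L_\tau\in dl,\ B_\tau=\phi_\pm(L_\tau)\big)=\frac{e^{-\gamma(l)}}{2|\phi_\pm(l)|}\,dl\quad\text{on }]0,\ell[.
\end{equation}
In particular, a.s., $0<L_\tau<\ell$ and $B_\tau\in\{\phi_-(L_\tau),\phi_+(L_\tau)\}$.

{\rm(ii)} Every $\mu$ as in Assumption~\ref{aF} is embedded by a widening pair and by a narrowing pair.
\end{proposition}

\begin{proof}
(i) For $0\le\varepsilon<\ell$, let $\tau_\varepsilon$ be the first time at which $L_t>\varepsilon$ and $B_t\notin\,]\phi_-(L_t),\phi_+(L_t)[$. Then $\tau_\varepsilon\downarrow\tau_0=\tau$ as $\varepsilon\downarrow0$. Put $q_\varepsilon(l):=\P(L_{\tau_\varepsilon}>l)$.

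On compact subsets of $]0,\ell[$, the barriers are bounded and bounded away from zero. So if $0<L_{\tau_\varepsilon}<\ell$, then $B_{\tau_\varepsilon}\ne0$ and $L$ is constant near $\tau_\varepsilon$. It follows that $L_{\tau_\varepsilon}>\varepsilon$ and that $B_{\tau_\varepsilon}$ lies on a barrier. Apply~\eqref{stop} to $f=g/|\phi_\pm|$, with $g$ bounded, Borel and compactly supported in $]\varepsilon,\ell[$. This gives
\[
\P\big(L_{\tau_\varepsilon}\in dl,\ B_{\tau_\varepsilon}=\phi_\pm(L_{\tau_\varepsilon})\big)=\frac{q_\varepsilon(l)}{2|\phi_\pm(l)|}\,dl\quad\text{on }]\varepsilon,\ell[.
\]
Adding the two identities yields $dq_\varepsilon=-\gamma'q_\varepsilon\,dl$. For $\varepsilon>0$ we have $q_\varepsilon(\varepsilon)=1$, so $q_\varepsilon=e^{\gamma(\varepsilon)-\gamma}$. Letting $\varepsilon\downarrow0$ gives $q_0=e^{-\gamma}$, and the display for $\varepsilon=0$ is~\eqref{law}.

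(ii) The measures $x^+\mu(dx)$ and $x^-\mu(dx)$ have the same mass $m>0$. Let $b_+>0$ and $b_-<0$ be right-continuous monotone functions which carry Lebesgue measure on $]0,m[$ to these two measures. These are quantile functions, and we may take $|b_\pm|$ both nondecreasing or both nonincreasing. Since $\mu(\{0\})=0$, for every Borel $g\ge0$,
\begin{equation}\label{quant}
\mu(g)=\sum_\pm\int_0^m\frac{g(b_\pm(s))}{|b_\pm(s)|}\,ds.
\end{equation}
Define
\[
p(s):=\int_s^m\Big(\frac1{b_+}-\frac1{b_-}\Big)(v)\,dv,\qquad\lambda(s):=\int_0^s\frac{2\,dv}{p(v)},\qquad\ell:=\lambda(m-),\qquad\phi_\pm:=b_\pm\circ\lambda^{-1}.
\]
By~\eqref{quant}, $p$ decreases from $1$ to $0$. The substitution $l=\lambda(s)$ gives $\gamma(\lambda(s))=-\log p(s)$, so Assumption~\ref{aphi} holds. It also gives $\frac12e^{-\gamma(l)}dl=ds$. Comparing~\eqref{law} with~\eqref{quant}, we get $B_\tau\sim\mu$.

Finally, (i) shows that $\E[L_\tau]=\int_0^\ell e^{-\gamma}\,dl=\E|B_\tau|<\infty$. Hence $\E|B_{t\wedge\tau}|=\E[L_{t\wedge\tau}]\to\E|B_\tau|$. By Scheff\'e's lemma, $B_{t\wedge\tau}\to B_\tau$ in $L^1$, which gives uniform integrability.
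\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let Assumption~\ref{aF} hold. Take any widening, respectively narrowing, pair that embeds $\mu$; both kinds exist by Proposition~\ref{vallois}. Let $(\Delta,H)$ be given by~\eqref{Delta}--\eqref{H}. Then
\[
P^\mu(F(L_T))=U^\mu(F(L_T))=\mu(H),\quad\text{respectively}\quad I^\mu(F(L_T))=D^\mu(F(L_T))=\mu(H).
\]
In each case the extremal price is attained by the law $\P^\mu$ of $(B_{\tau\wedge\frac t{T-t}})_{0\le t\le T}$, and
\[
\int_0^T\Delta_t\,dX_t+H(X_T)=F(L_T),\qquad\P^\mu\text{-a.s.}
\]
\end{theorem}

\begin{proof}
The pair embeds $\mu$, so $\P^\mu\in\Pc^\mu$. Tanaka's formula is preserved by the time change, so $(X_T,L_T)$ has under $\P^\mu$ the law of $(B_\tau,L_\tau)$. By Proposition~\ref{vallois}(i), the event~\eqref{event} has probability one. Proposition~\ref{hedge} then gives the replication identity and, on taking expectations, $\E^{\P^\mu}[F(L_T)]=\mu(H)$. For a widening pair, the same proposition gives
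\[
U^\mu(F(L_T))\le\mu(H)=\E^{\P^\mu}[F(L_T)]\le P^\mu(F(L_T)).
\]
For a narrowing pair it gives $D^\mu(F(L_T))\ge\mu(H)\ge I^\mu(F(L_T))$. We conclude by~\eqref{weak}.
\end{proof}

\begin{remark}
The narrowing pairs in~\cite{CGH} have $\ell=\infty$, but a finite $\ell$ must be allowed. For instance, the uniform law on $[-1,1]$ is embedded by $\phi_\pm(l)=\pm(1-l)$, with $\ell=1$. So the lower price of $(L_T-1)^+$ is $0$. By Theorem~\ref{main} and Proposition~\ref{vallois}(i), no narrowing pair with $\ell=\infty$ embeds this law.
\end{remark}

\section{The Two-Marginal Embedding}\label{s4}

\begin{assumption}\label{a2}
The laws $\mu_1,\mu_2$ are symmetric, have finite first moments, and are equivalent to Lebesgue measure.
\end{assumption}

Convex order between $\mu_1$ and $\mu_2$ is also assumed in~\cite{CGH}. We shall not use it. For $x\ge0$, put $G_j(x):=\mu_j(\{|y|>x\})$ and $\delta G:=G_2-G_1$. Let $\delta\mu$ be the density of $\mu_2-\mu_1$, so that $\delta G'=-2\,\delta\mu$.

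\subsection{Construction}

The function
\[
\psi_1(x):=-\int_0^x y\,\frac{G_1'(y)}{G_1(y)}\,dy
\]
is an increasing bijection of $\R_+$. Given another one, $\psi_2$, let $\phi_j:=\psi_j^{-1}$ and
\[
\tau_1:=\inf\{t>0:|B_t|\ge\phi_1(L_t)\},\qquad\tau_2:=\inf\{t\ge\tau_1:|B_t|\ge\phi_2(L_t)\}.
\]
The pair $\pm\phi_1$ satisfies $\gamma\circ\psi_1=-\log G_1$, so $B_{\tau_1}\sim\mu_1$ by Proposition~\ref{vallois}(i). The following criterion identifies the correct second barrier.

\begin{proposition}\label{crit}
Under Assumption~\ref{a2}, let $\psi_2$ be a locally absolutely continuous increasing bijection of $\R_+$, and let $J:=\{x>0:\psi_1(x)\le\psi_2(x)\}$. Then $\tau_2$ solves the SEP for $\mu_2$ if and only if $G=G_2$ satisfies
\begin{equation}\label{lin}
-x\,\big(G'-\1_JG_1'\big)=\psi_2'\,\big(G-\1_JG_1\big)\quad\text{for a.e. }x>0.
\end{equation}
\end{proposition}

In~\cite{CGH}, $\psi_2$ is built recursively from $x_0:=0$ and $\psi_2(0):=0$. If $x_i<\infty$, let $K_i:=G_2$ for even $i$ and $K_i:=\delta G$ for odd $i$, and set
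\begin{equation}\label{rec}
\psi_2(x):=\psi_2(x_i)-\int_{x_i}^xy\,\frac{K_i'(y)}{K_i(y)}\,dy,\qquad x_i\le x\le x_{i+1}.
\end{equation}
Here $x_{i+1}$ is the infimum of the points $x>x_i$ at which the right side is $>\psi_1(x)$ for even $i$, or $<\psi_1(x)$ for odd $i$. Should the integral blow up to $+\infty$ at a finite point, we read $\psi_2=\infty$ from there on. We shall see that this does not happen under the hypotheses of~\cite{CGH}, which are as follows.

\begin{assumption}\label{a3}
{\rm(i)} On some neighborhood of zero, $\delta\mu\le0$ and $\delta\mu$ is not a.e.\ zero.
{\rm(ii)} $\delta\mu>0$ on $\{\psi_1<\psi_2\}$.
{\rm(iii)} Some $x_i$ is infinite.
\end{assumption}

\begin{theorem}\label{two}
Under Assumptions~\ref{a2} and~\ref{a3}, formula~\eqref{rec} defines an increasing bijection $\psi_2$ of $\R_+$. For this choice, $B_{\tau_2}\sim\mu_2$ and $(B_{t\wedge\tau_2})_{t\ge0}$ is uniformly integrable.
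\end{theorem}

\subsection{Proofs of Proposition~\ref{crit} and Theorem~\ref{two}}

\begin{proof}[Proof of Proposition~\ref{crit}]
Put $Y_j:=|B_{\tau_j}|$ and $Z_j:=\phi_2(L_{\tau_j})$, with $Y_2=Z_2=\infty$ on $\{\tau_2=\infty\}$. Let $G(x):=\P(Y_2>x)$. We show that this $G$ always solves~\eqref{lin}.

\emph{First step.} Since $\psi_1(Y_1)=L_{\tau_1}=\psi_2(Z_1)$ and both functions are strictly increasing, exactly one of the following holds:
\begin{itemize}
\item[(a)] $Z_1\le Y_1$. Then $[Z_1,Y_1]\subset J$ and $\tau_2=\tau_1$.
\item[(b)] $Y_1<Z_1$. Then $[Y_1,Z_1]\cap J=\emptyset$ and $Y_2=Z_2\ge Z_1$.
\end{itemize}
In both cases, for all $x>0$,
\begin{equation}\label{path}
\1_{\{Z_2>x\}}-\1_J(x)\1_{\{Z_1>x\}}=\1_{\{Y_2>x\}}-\1_J(x)\1_{\{Y_1>x\}}.
\end{equation}
Indeed, the difference of the two sides is $\1_{\{Z_1>x\}}-\1_{\{Y_1>x\}}$ multiplied by $1-\1_J(x)$ in case (a), and by $-\1_J(x)$ in case (b).

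\emph{Second step.} Let $h$ be bounded, Borel and compactly supported in $]0,\infty[$. Up to time $\tau_2$ we have $|B_t|\le(\phi_1\vee\phi_2)(L_t)$. So we may apply~\eqref{stop} at $\tau_2$ with $f=h\circ\phi_2$, and at $\tau_1$ with $f=(h\1_J)\circ\phi_2$. Sum over the two signs, subtract, substitute $l=\psi_2(x)$ and use~\eqref{path}:
\[
\E\big[h(Z_2)Y_2-(h\1_J)(Z_1)Y_1\big]=\int_0^\infty h\,(G-\1_JG_1)\,\psi_2'\,dx.
\]
By (a) and (b), the variable on the left equals $h(Y_2)Y_2-(h\1_J)(Y_1)Y_1$. Since $h$ is arbitrary and $Y_1$ has density $-G_1'$, the tail $G$ is locally absolutely continuous on $]0,\infty[$ and solves~\eqref{lin}. This proves necessity.

\emph{Third step.} Suppose that $G_2$ also solves~\eqref{lin}. Then $\eta:=G-G_2$ satisfies $x\eta'=-\psi_2'\eta$, so $\eta^2$ is nonincreasing. As $Y_2\ge Y_1>0$, we have $\eta(0+)=0$. Hence $G=G_2$, and in particular $\tau_2<\infty$ a.s. The stopping times are unchanged under $B\mapsto-B$, so $B_{\tau_2}\sim\mu_2$. Finally, $|B_{t\wedge\tau_2}|\le Y_2\in L^1$ because the barriers increase.
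\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
We only have to check that Proposition~\ref{crit} applies. On $[x_i,x_{i+1}]$ we have $\psi_2\le\psi_1$ for even $i$ and $\psi_2\ge\psi_1$ for odd $i$, with equality at finite endpoints. So~\eqref{rec} is exactly~\eqref{lin} for $G_2$ off the set $\{\psi_1=\psi_2\}$. On that set, $\psi_2'=\psi_1'$ a.e. Since $-xG_1'=\psi_1'G_1$, the terms in $\1_J$ cancel there, and~\eqref{lin} holds as well.

It remains to see that $\psi_2$ is finite and increases strictly to infinity. We show by induction that $\psi_2$ is finite with $\psi_2'>0$ a.e.\ on each interval, and that $\delta G(x_{i+1})>0$ if $x_{i+1}<\infty$.

For even $i$, only the last claim needs proof. Put $u:=\psi_1-\psi_2\ge0$. Integration by parts gives
\[
\Big[\log\frac{G_2}{G_1}\Big]_{x_i}^{x_{i+1}}=\int_{x_i}^{x_{i+1}}\frac{u'(y)}y\,dy=\int_{x_i}^{x_{i+1}}\frac{u(y)}{y^2}\,dy\ge0.
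\]
For $i=0$, the boundary term vanishes because $u(y)\le\psi_1(y)=o(y)$. The integral is then positive, since Assumption~\ref{a3}(i) gives $u'\ge0$ and $u'\not\equiv0$ on the neighborhood in question.

For odd $i$, as long as $\delta G>0$ we have $\psi_2'>0$ a.e. This follows from Assumption~\ref{a3}(ii) on $\{\psi_1<\psi_2\}$, and from $\psi_2'=\psi_1'$ elsewhere. Suppose that $\delta G$ first vanished at a finite point $z\in\,]x_i,x_{i+1}]$. Then $\psi_2(x)\ge x_i\log(\delta G(x_i)/\delta G(x))\to\infty$ as $x\uparrow z$. Assumption~\ref{a3}(ii) would give $\delta\mu>0$ beyond $z$, contradicting $\delta G(z)=0$. This completes the induction.

By Assumption~\ref{a3}(iii), either $\psi_2\ge\psi_1$ for all large $x$, or $\psi_2'\ge-G_2'/G_2$ for a.e.\ large $x$. In both cases $\psi_2(\infty)=\infty$.
\end{proof}

\section{Conclusions}

Both results of~\cite{CGH} considered here follow from the martingale~\eqref{bal}. Read along paths, it gives the decomposition~\eqref{exact} and hence the two optimal hedges. Read in expectation, it gives a linear equation for the stopped law, and hence the embeddings of one and two marginals. Proposition~\ref{crit} also shows that Assumption~\ref{a3} serves only to produce an increasing solution $\psi_2$ of~\eqref{lin}. We have not addressed non-monotone second barriers, nor optimal hedging with two marginals.

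\end{document}
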